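\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

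\begin{document}

\title{The Bethe variational principle for sparse tensor forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor forms in independent colors have mean-field large deviations when the tensors converge in cut norm. At bounded degree the mean-field formula is false, and the natural replacement is the Bethe variational problem. We prove that the Bethe problem gives the free energy of every quadratic form on every graph of large girth, provided that the squared interaction strengths at each vertex sum to at most $1/8$. Signs, fields and the number of colors are arbitrary, and no expansion or randomness is assumed. On $d$-regular graphs this reaches interactions of order $d^{-1/2}$. That is far beyond the uniqueness threshold of order $d^{-1}$, and it is optimal up to a constant factor. For tensors of every order we prove the lower bound under a Kesten--Stigum condition, which is exactly sharp for Ising models, and the upper bound under an additional spectral condition. As applications, we compute tail exponents for monochromatic counts on locally-globally convergent graphs and on hypergraph expanders. The proofs rest on a maximum principle.
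\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent colors in $[c]=\{1,\ldots,c\}$, where $X_i$ has a law $\mu_i$ with full support. Let $\cG=([n],E)$ be a $v$-uniform hypergraph with $v\ge2$, and attach a function $\phi_e:[c]^e\to\R$ to each edge. We study the large deviations of the tensor form
\begin{equation}\label{eq:N}
N(\mathbf X):=\sum_{e\in E}\phi_e(X_e),\qquad X_e:=(X_i)_{i\in e}.
\end{equation}

Malekian, Bhattacharya, Deb and Mukherjee \cite{MBDM} prove a large deviation principle (LDP) for such forms when the coefficient tensors converge in cut norm. As elsewhere in nonlinear large deviations \cite{CD,BM,Eldan}, their rate function is an optimization over product measures. Their hypothesis forces the degrees to diverge. At bounded degree, correlations between adjacent colors contribute at order $n$, and product measures give the wrong answer.

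The Bethe approximation \cite{YFW} accounts for these correlations. A \emph{pseudo-marginal} $\tau$ consists of a law $m_i$ on $[c]$ for each vertex, and a coupling $\tau_e$ of $(m_i)_{i\in e}$ for each edge. Its value and its cost are
\begin{equation}\label{eq:bethe}
N(\tau):=\sum_{e\in E}\E_{\tau_e}\phi_e,\qquad
I(\tau):=\sum_{i=1}^n\KL(m_i\,\|\,\mu_i)+\sum_{e\in E}\KL\Big(\tau_e\,\Big\|\,\bigotimes_{i\in e}m_i\Big).
\end{equation}
Restricting to product couplings gives back the mean-field problem. On a locally tree-like hypergraph, the Bethe prediction is that $\log\E e^{N(\mathbf X)}=\max_\tau\{N(\tau)-I(\tau)\}+o(n)$.

The prediction has been proved under correlation decay and for certain ferromagnets \cite{DM,DMSun}, and for random graphs in their replica symmetric phase (see for example \cite{CP,CLMS}). It has also been applied to lower tails \cite{JPPS}. Ruozzi \cite{Ruozzi} showed that it is a lower bound for binary log-supermodular models. For arbitrary interactions on a deterministic graph of degree $d$, correlation decay requires strength $O(1/d)$; see also \cite{BCKL}.

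The closest earlier result is due to Montanari and Ren \cite{MR}. They show that the Ising free energy is determined by local statistics when the spectrum of the coupling matrix lies in an interval of length less than one. Their theorem does not need large girth. On tree-like near-Ramanujan graphs it reaches strength $1/(4\sqrt{d-1})$. Without a spectral assumption no local formula can hold in this range, since the antiferromagnet already distinguishes bipartite graphs from random regular graphs. The number of phases can then be unbounded, and the Bethe problem is not concave. We show that its global maximum is nevertheless correct.

\begin{ex}[Ising models]\label{ex:ising}
Take $v=2$, colors $\pm1$, and $\phi_{ij}(x,y)=J_{ij}xy$. The laws $\mu_i$ encode arbitrary external fields. Our main theorem applies on every graph of large girth when $\sum_jJ_{ij}^2\le1/8$ for all $i$. On a $d$-regular graph this allows any couplings with $|J_{ij}|\le(8d)^{-1/2}$, which exceeds the tree uniqueness threshold for $d\ge10$.
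\end{ex}

\begin{ex}[Monochromatic edges]
Take $v=2$ and $\phi_e(x,y)=\beta\mathbf 1_{\{x=y\}}$, with $\beta$ of either sign. This is the Potts statistic. On tree-like $d$-regular graphs we obtain the tail exponents of the fraction of monochromatic edges, outside a set of levels of measure $O(d^{-1/2})$.
\end{ex}

\begin{ex}[Monochromatic hyperedges]
Take $\phi_e=\beta\mathbf 1_{\{x_1=\cdots=x_v\}}$. In \cite{MBDM} the cut distance between the normalized hypergraph and its limit tends to zero. For regular expanders we only need the distance to the constant hypergraphon to be a small constant, and we find the rate function at fixed degree.
\end{ex}

\paragraph{\textbf{Main Contributions}}
\begin{itemize}
\item[(i)] We prove the Bethe variational principle for quadratic forms on all graphs of large girth, under an $\ell_2$ condition in place of Dobrushin's $\ell_1$ condition (Theorem~\ref{thm:main}). The error decays exponentially in the girth. The theorem covers nonlinear functions of $N$, so it also identifies nonconvex parts of the rate function.
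\item[(ii)] For tensors of every order, we prove the lower bound under a Kesten--Stigum condition (Theorem~\ref{thm:lower}). For Ising models this condition cannot be improved (Proposition~\ref{prop:sharp}). We prove the upper bound when the Hessians of $N$ are small outside a common set of few directions (Theorem~\ref{thm:upper}).
\item[(iii)] We derive limiting rate functions for locally-globally convergent regular graphs (Corollary~\ref{cor:graphing}) and for hypergraph expanders (Corollary~\ref{cor:expander}).
\end{itemize}
The results have three limitations. The two-sided formula stops a constant factor short of the Kesten--Stigum threshold. For $v\ge3$ the upper bound needs a hypothesis beyond girth. Finally, we obtain large deviations only up to a bounded slope; Proposition~\ref{prop:sharp} shows that some such restriction is necessary.

The proofs compare the Bethe functional with the exact free energy at prescribed one-site marginals. The inverse Hessian of the latter is a covariance matrix, so its diagonal blocks are determined by the marginals. This consistency relation underlies the adaptive TAP method of Opper and Winther \cite{OW}, and we use it as a maximum principle. The Bethe Hessian, computed by Watanabe and Fukumizu \cite{WF}, satisfies the same relation approximately below the Kesten--Stigum threshold. For the upper bound, large girth confines the nonconcavity to few directions, which we remove with the Gaussian channel of \cite{Eldan,EM}. The separation of spectral outliers from a small bulk also appears in \cite{BM,KLR}.

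\section{Main Results}

The girth of $\cG$ is half the length of the shortest cycle in its vertex-edge incidence graph. For $v=2$ this is the usual girth. In the three theorems below, $\cG$ has girth at least $g\ge5$, and $\omega\in[1,n]$ satisfies
\[
\sum_{e\ni i}\osc\phi_e\le\omega\quad\text{for all }i,\qquad\text{where }\osc\phi:=\max\phi-\min\phi .
\]
For bounded degrees and bounded interactions, $\omega$ is a constant.

\begin{defn}
For a $1$-Lipschitz function $F:\R\to\R$, set
\[
\cZ(F):=\log\E\,e^{F(N(\mathbf X))},\qquad
\cB(F):=\max_\tau\{F(N(\tau))-I(\tau)\}.
\]
Let $\cB(F;m)$ be the same maximum over pseudo-marginals with vertex laws $m=(m_i)_{i\le n}$. The \emph{Gibbs measure} of $F$ is the law on $[c]^n$ proportional to $e^{F(N(x))}\prod_i\mu_i(x_i)$.
\end{defn}

The choice $F(u)=u$ gives the usual log-partition function. When $v=2$, regard $\phi_e$ as a $c\times c$ matrix and define its strength by
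\[
b_e:=\tfrac12\max\Big\{\langle y,\phi_ez\rangle:\ \|y\|_2=\|z\|_2=1,\ \sum_ay(a)=\sum_az(a)=0\Big\}.
\]
Thus $b_e=|J_{ij}|$ in Example~\ref{ex:ising}, and $b_e=|\beta|/2$ for the Potts statistic with any number of colors.

\begin{thm}\label{thm:main}
Suppose $v=2$ and $\sum_{e\ni i}b_e^2\le1/8$ for all $i$. There is a constant $C=C(c)$ such that, with
\[
\varepsilon:=C\big(e^{-g/70}+(\omega/n)^{1/3}\big),
\]
the following hold for every $1$-Lipschitz $F$.
\begin{itemize}
\item[(i)] $|\cZ(F)-\cB(F)|\le\varepsilon n$.
\item[(ii)] Let $\mathbf Y$ be drawn from the Gibbs measure of $F$. There is a random variable $Z$ with mutual information $\MI(\mathbf Y;Z)\le\varepsilon n$, such that the conditional laws $m^Z_i$ of $Y_i$ given $Z$ satisfy $\E\,\cB(F;m^Z)\ge\cB(F)-\varepsilon n$.
\end{itemize}
\end{thm}

Part (ii) says that the Gibbs measure is a low-information mixture of states whose marginals nearly solve the Bethe problem. Theorem~\ref{thm:main} follows from two results on tensors of any order.

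\begin{defn}
A \emph{tilt} of an edge $e$ is a law on $[c]^e$ proportional to $\exp(s\phi_e(x)+\sum_{i\in e}a_i(x_i))$, where $|s|\le1$ and $a_i:[c]\to[-\infty,\infty)$. Let $\rho_e\ge0$ be the smallest number such that
\[
\sum_{j\in e\setminus\{i\}}\Var\big(\E[u(x_i)\mid x_j]\big)\le\rho_e^2\Var\big(u(x_i)\big)
\]
under every tilt, for all $i\in e$ and $u:[c]\to\R$. Also set
\[
\Delta_e:=\max_{i\in e}\ \max_{a,a'\in[c]}\ \osc\big(\phi_e|_{x_i=a}-\phi_e|_{x_i=a'}\big).
\]
\end{defn}

Lemma~\ref{lem:edge} gives $\rho_e^2\le(v-1)\tanh^2(\Delta_e/4)$. For Ising models $\Delta_e=4|J_{ij}|$ and $\rho_e=\tanh|J_{ij}|$.

\begin{thm}[Lower bound]\label{thm:lower}
Let $\theta\in(0,1)$ and $\Delta<\infty$. Suppose $\Delta_e\le\Delta$ for all $e$, and
\begin{equation}\label{eq:KS}
\sum_{e'\ni i,\ e'\ne e}\rho_{e'}^2\le\theta\qquad\text{for all }e\in E\text{ and }i\in e.
\end{equation}
Then there is $C=C(c,v,\theta,\Delta)$ such that every $1$-Lipschitz $F$ satisfies
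\[
\cZ(F)\ge\cB(F)-Cn\big(\theta^{g/4}+(\omega/n)^{1/3}\big).
\]
\end{thm}

For the upper bound we need the Hessian of the multilinear extension of $N$. Let $\mathbb V$ be the space of $y=(y_i(a))\in\R^{n\times c}$ with $\sum_ay_i(a)=0$ for all $i$. For $x\in[c]^n$ and $y\in\mathbb V$, put
\[
\cD_x(y):=\sum_{e\in E}\ \sum_{\substack{i,j\in e\\ i\ne j}}\ \sum_{a,a'\in[c]}\phi_e\big(x_e^{\,i\to a,\,j\to a'}\big)\,y_i(a)\,y_j(a'),
\]
where the superscript resets two colors. Define also
\begin{equation}\label{eq:r}
r:=\frac{(v-1)^3}{8}\,\max_i\sum_{e\ni i}\Delta_e^2 .
\end{equation}

\begin{thm}[Two-sided bound]\label{thm:upper}
Suppose there are $\alpha\ge0$, $\gamma>0$ and a positive semidefinite operator $L$ on $\R^{n\times c}$ such that $\alpha+r\le1-2\gamma$ and
\begin{equation}\label{eq:outlier}
|\cD_x(y)|\le2\alpha\|y\|_2^2+\langle y,Ly\rangle\qquad\text{for all }x\in[c]^n,\ y\in\mathbb V.
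\end{equation}
Then both conclusions of Theorem~\ref{thm:main} hold with
\[
\varepsilon:=C(c,v,\gamma)\bigg(2^{-g/4}+\Big(\frac{\omega+\tr L}{n}\Big)^{1/3}\bigg).
\]
\end{thm}

When $v=2$ the form $\cD_x$ does not depend on $x$, and girth alone supplies an operator $L$ of small trace.

The next result locates the threshold of the lower bound. Its ``only if'' part is a consequence of \cite{CLMS}.

\begin{prop}[Sharpness]\label{prop:sharp}
Fix $d\ge3$ and $\beta>0$, and take $F(u)=u$. The bound $\cZ(F)\ge\cB(F)-o(n)$ holds for every sequence of Ising models with $|J_{ij}|\le\beta$, maximum degree at most $d$, and $n$ and girth tending to infinity, if and only if
\[
(d-1)\tanh^2\beta\le1 .
\]
\end{prop}

In particular, the range $(8d)^{-1/2}$ in Example~\ref{ex:ising} is optimal up to a factor $\sqrt8+o_d(1)$. The same threshold decides whether the free Ising measure on a regular tree is a factor of i.i.d.\ \cite{NSZ,OAI}. Our proof does not use that result.

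\subsection{Tail probabilities}\label{sec:tails}

\begin{defn}
Let $\Lambda>0$ and $J:\R\to[0,\infty]$. Uniformly bounded random variables $U_n$ satisfy an \emph{LDP up to slope $\Lambda$} with rate $J$ if, for every $\Lambda$-Lipschitz $F$,
\[
\lim_{n\to\infty}\frac1n\log\E\,e^{nF(U_n)}=\sup_u\{F(u)-J(u)\}.
\]
\end{defn}

If this holds for all $\Lambda$, it is the Laplace form of the usual LDP. A single large $\Lambda$ already determines most tail exponents.

\begin{lmm}\label{lem:tails}
Suppose $U_n$ satisfies an LDP up to slope $\Lambda$ with rate $J$, and put $J^+(t):=\inf_{u\ge t}J(u)$. For every $K>0$,
\[
\lim_{n\to\infty}\frac1n\log\P(U_n\ge t)=-J^+(t)
\]
for all $t$ with $J^+(t)\le K$, outside a set of Lebesgue measure at most $4K/\Lambda$.
\end{lmm}

Lower tails follow by changing sign. In the applications below, $\mu_i=\mu$ for all $i$, and $\cG_n=([n],E_n)$ is $d$-regular with $d$ fixed. We assume that $\cG_n$ is \emph{locally tree-like}: for each $g$ it has $o(n)$ cycles shorter than $g$. Given a symmetric $\phi:[c]^v\to\R$, we consider
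\[
U_n:=\frac1{|E_n|}\sum_{e\in E_n}\phi(X_e).
\]
This is the statistic $N_n(Q_n,\phi,\mathbf X)$ of \cite{MBDM}, for the tensor $Q_n$ that equals $n^v/(v!\,|E_n|)$ on ordered edges and vanishes elsewhere.

\subsection{Locally-globally convergent graphs}\label{sec:graphing}

Let $v=2$. A $d$-regular \emph{graphing} is a $d$-regular Borel graph on a standard probability space, such that a random point $x$ and a uniformly chosen neighbor $y$ form an exchangeable pair. Finite regular graphs are graphings.

By \cite{HLS}, every sequence of $d$-regular graphs has a subsequence that converges \emph{locally-globally} to a graphing $\cG$. We use one consequence of this. For every $k$, the set of laws of $(f(x),f(y))$, as $f$ ranges over the $k$-colorings of $\cG_n$, converges in Hausdorff distance to the corresponding set for measurable $k$-colorings of $\cG$.

A pseudo-marginal on $\cG$ measurably assigns a law $f(x)$ on $[c]$ to each point, and a coupling $\tau_{xy}$ of $f(x)$ and $f(y)$ to each edge. Define
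\[
J_{\cG}(t):=\inf\Big\{\E\KL(f(x)\,\|\,\mu)+\frac d2\,\E\KL\big(\tau_{xy}\,\|\,f(x)\otimes f(y)\big):\ \E\big[\E_{\tau_{xy}}\phi\big]=t\Big\}.
\]
The first term is the entropy in \cite[Theorem 2.2]{MBDM}. The second is the correction due to bounded degree.

\begin{corr}\label{cor:graphing}
Suppose $\cG_n$ is locally tree-like and converges locally-globally to $\cG$. If $\phi$ has strength at most $1/2$, then $U_n$ satisfies an LDP up to slope $\sqrt{d/8}$ with rate $J_\cG$. This includes the fraction of monochromatic edges, for any number of colors.
\end{corr}

Thus at large girth local-global convergence gives convergence of free energies up to strength of order $d^{-1/2}$. See \cite{BCKL,BCG} for the relations between these notions of convergence.

\begin{remark}
With Lemma~\ref{lem:tails}, the corollary leaves an exceptional set of levels of measure $O(K/\sqrt d)$. This order is optimal. Take two equally likely colors and $\phi=\mathbf 1_{\{x\ne y\}}$. Constant pseudo-marginals give $J_\cG^+(\frac12+z/\sqrt d)\le z^2+o_d(1)$. On random regular graphs, however, the event is empty once $z$ exceeds the Parisi constant $0.763\ldots$ and $d$ is large \cite{DMSen}.
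\end{remark}

\subsection{Hypergraph expanders}\label{sec:expander}

Let $W_{Q_n}$ be the step function of $Q_n$ on $[0,1]^v$, and let $\|W\|_{\square^*}:=\sup_{S\subseteq[0,1]}|\int_{S^v}W|$ as in \cite{MBDM}. Let $P_n$ be the transition matrix of the walk that chooses a uniform edge at the current vertex, and then a uniform other vertex of that edge.

\begin{corr}\label{cor:expander}
For all $c,v,\Lambda$ there is $\eta>0$ with the following property. Suppose $|\phi|\le1$, $d\ge1/\eta$, and $\cG_n$ is locally tree-like with
\[
\|W_{Q_n}-1\|_{\square^*}\le\eta,\qquad\|P_n-n^{-1}\mathbf 1\mathbf 1^\top\|_{\rm op}\le\eta .
\]
Then $U_n$ satisfies an LDP up to slope $\Lambda$ with rate
\[
J_d(t):=\inf\Big\{\KL(p\,\|\,\mu)+\frac dv\KL(\pi\,\|\,p^{\otimes v}):\ \E_\pi\phi=t\Big\}.
\]
The infimum is over laws $p$ on $[c]$ and laws $\pi$ on $[c]^v$ all of whose marginals equal $p$.
\end{corr}

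\section{Proofs}

\subsection{Proof of Main Results}

Constants $C,C_1,\ldots$ depend only on the parameters listed in the theorem being proved. Let $\cP$ be the simplex of laws on $[c]$. We identify a coloring with the corresponding extreme point of $\cP^n\subset\R^{n\times c}$.

Let $U$ be a finite set and $m\in\cP^U$. Write $H$ for entropy, and $H(m):=\sum_iH(m_i)$. The \emph{open face} of $m$ consists of the points whose coordinates have the same supports as those of $m$. Its tangent vectors are $y_i=m_i\xi_i$, where
\[
\xi\in\mathbb L_m:=\bigoplus_{i\in U}L_0^2(m_i)
\]
and $L_0^2$ denotes centered functions. Every Hessian below is taken within an open face and is viewed as an operator on $\mathbb L_m$. For example, $\nabla^2H=-\mathrm{Id}$. We write $D(m):=\dim\mathbb L_m$. Since $\log j\le j-1$, we have $H(m)\le D(m)$.

We use three lemmas, which are proved in Section~\ref{sec:aux}.

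\begin{lmm}\label{lem:gibbs}
For $h:[c]^U\to\R$ define
\[
S_h(m):=\max\{\E_\nu h+H(\nu):\ \nu\text{ has one-site marginals }m\}.
\]
Then $S_h(m)$ is continuous in $(h,m)$. It is smooth in $(h,m)$ when $m$ ranges over an open face, and $S_h(x)=h(x)$ at colorings. The maximizer $\nu$ is unique, and has the form $\nu\propto\exp(h+\sum_ia_i(x_i))$ on $\prod_i\operatorname{supp}m_i$. Moreover,
\[
\nabla^2S_h(m)=-\Sigma^{-1},\qquad\text{where }(\Sigma\xi)_j:=\E_\nu\Big[\sum_i\xi_i(x_i)\,\Big|\,x_j\Big].
\]
The operator $\Sigma$ is positive definite with identity diagonal blocks. In particular $\tr\Sigma=D(m)$.
\end{lmm}

For $m\in\cP^n$ and $|s|\le1$, put $m_e:=(m_i)_{i\in e}$ and
\[
w(m):=\sum_{i,a}m_i(a)\log\mu_i(a),\qquad
\Psi_s(m):=H(m)+\sum_{e\in E}\big(S_{s\phi_e}(m_e)-H(m_e)\big).
\]
Write $\tau\sim m$ if $\tau$ has vertex laws $m$. By \eqref{eq:bethe},
\begin{equation}\label{eq:Psi}
\Psi_s(m)+w(m)=\max_{\tau\sim m}\{sN(\tau)-I(\tau)\},\qquad\Psi_s(x)=sN(x).
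\end{equation}
For fixed $m$, the cost $I$ is convex in the couplings. The minimax theorem therefore gives, for every $t$,
\begin{equation}\label{eq:minimax}
\min_{|s|\le1}\{\Psi_s(m)+w(m)-st\}=\max_{\tau\sim m}\{-|N(\tau)-t|-I(\tau)\}.
\end{equation}
Let $\Sigma_e$ be the operator of Lemma~\ref{lem:gibbs} for $S_{s\phi_e}$ at $m_e$. Then
\begin{equation}\label{eq:hess}
\cH:=-\nabla^2\Psi_s(m)=\mathrm{Id}+\sum_{e\in E}(\Sigma_e^{-1}-\mathrm{Id}_e),
\end{equation}
where each summand acts on the coordinates in $e$.

\begin{lmm}\label{lem:edge}
For any hypergraph, any $m\in\cP^n$ and $|s|\le1$, the following hold.
\begin{itemize}
\item[(i)] $\|\Sigma_e^{-1}\|_{\rm op}\le e^{(v-1)\Delta_e}$ and $\rho_e^2\le(v-1)\tanh^2(\Delta_e/4)$.
\item[(ii)] If $\xi\in\mathbb L_m$ and $y_i=m_i\xi_i$, then $\|y\|_2^2\le\frac12\|\xi\|^2$ and
\[
\langle\xi,\cH\xi\rangle\ge(1-r)\|\xi\|^2-\max_x|\cD_x(y)|.
\]
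\end{itemize}
\end{lmm}

\begin{lmm}[Approximate inverse]\label{lem:inverse}
Under the assumptions of Theorem~\ref{thm:lower} there is $C_0=C_0(v,\theta,\Delta)$ with the following property. For every $m\in\cP^n$ and $|s|\le1$, there are operators $G,R$ on $\mathbb L_m$ such that, with $D=D(m)$,
\[
\cH G=\mathrm{Id}+R,\qquad\tr G=D,\qquad\|G\|_F\le C_0\sqrt D,\qquad\|R\|_F\le C_0\,\theta^{g/4}\sqrt D .
\]
Here $\|\cdot\|_F$ is the Frobenius norm.
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Step 1: A smooth comparison function.}
Let $\tau^*\sim m^*$ attain $\cB(F)$. Put $t:=N(\tau^*)$ and $h(x):=-\log\cosh(N(x)-t)$. Since $F$ is $1$-Lipschitz, $F(N(x))\ge F(t)+h(x)-\log2$. The Gibbs variational principle gives
\begin{equation}\label{eq:low1}
\cZ(F)\ge F(t)-\log2+S_h(m^*)+w(m^*).
\end{equation}
Let $\chi(s):=\frac{1+s}2\log(1+s)+\frac{1-s}2\log(1-s)\ge0$, so that $\min_{|s|\le1}\{sz+\chi(s)\}=-\log\cosh z$. Define
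\[
\Psi_*(m):=\min_{|s|\le1}\{\Psi_s(m)-st+\chi(s)\}.
\]
This function is continuous, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:low2}
\Psi_*(m^*)+w(m^*)\ge-I(\tau^*).
\end{equation}
The map $s\mapsto\Psi_s(m)$ is smooth and convex. Also $\chi''\ge1$, and $\chi'(s)\to\pm\infty$ as $s\to\pm1$. Hence the minimizer $s(m)$ is unique, lies in $(-1,1)$, and is smooth on each open face. Implicit differentiation shows that
\[
-\nabla^2\Psi_*(m)=\cH+zz^\top
\]
for some $z\in\mathbb L_m$, where $\cH$ is taken at $s=s(m)$.

\textbf{Step 2: The minimum lies on a face of small dimension.}
Set $\delta:=8C_0^2\theta^{g/4}+(\omega/n)^{1/3}$. Let $m^\circ$ minimize $S_h-\Psi_*+\delta H$ over $\cP^n$, and put $D:=D(m^\circ)$. We claim that
\begin{equation}\label{eq:lowD}
D\le4C_0^2+64C_0^2\delta^{-2}.
\end{equation}
We may assume $D\ge4C_0^2$. The point $m^\circ$ is a minimum within its open face, so
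\[
\Sigma^{-1}\preceq\cH+zz^\top-\delta\,\mathrm{Id},
\]
where $\Sigma$ is the operator of Lemma~\ref{lem:gibbs} for $S_h$. Take $G,R$ from Lemma~\ref{lem:inverse}. Let $\Pi$ be the orthogonal projection onto $\ker(z^\top G)$, and let $G':=G\Pi$. Then $z^\top G'=0$ and $\cH G'=\Pi+R\Pi$. Expanding $\|\Sigma^{1/2}-\Sigma^{-1/2}G'\|_F^2\ge0$ gives
\begin{align*}
D=\tr\Sigma&\ge2\tr G'-\tr(G'^\top\Sigma^{-1}G')\\
&\ge2\tr G'-\tr\big(G'^\top(\Pi+R\Pi)\big)+\delta\|G'\|_F^2\\
&\ge\tr G'-C_0^2\theta^{g/4}D+\delta\|G'\|_F^2 .
\end{align*}
Since $\mathrm{Id}-\Pi$ has rank at most one, $\tr G'\ge D-C_0\sqrt D\ge D/2$. It follows that $\|G'\|_F^2\ge(\tr G')^2/D\ge D/4$. Therefore
\[
\delta D/4\le C_0\sqrt D+C_0^2\theta^{g/4}D\le C_0\sqrt D+\delta D/8,
\]
which proves \eqref{eq:lowD}.

\textbf{Step 3: Conclusion.}
At most $D$ coordinates of $m^\circ$ are not point masses. Fix a coloring $x\in\prod_i\operatorname{supp}m^\circ_i$. The value of $N$ at any other such coloring, or at any $\tau\sim m^\circ$, is within $\omega D$ of $N(x)$. The product coupling gives
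\[
S_h(m^\circ)\ge h(x)-\omega D+H(m^\circ).
\]
Subadditivity of entropy gives $\Psi_s(m^\circ)\le sN(x)+\omega D+H(m^\circ)$, and hence
\[
\Psi_*(m^\circ)\le h(x)+\omega D+H(m^\circ).
\]
So $S_h-\Psi_*+\delta H\ge-2\omega D$ at $m^\circ$, and therefore also at $m^*$. With \eqref{eq:low1} and \eqref{eq:low2} this yields
\[
\cZ(F)\ge\cB(F)-\log2-\delta n\log c-2\omega D .
\]
Finally, $\omega\le n\delta^3$, and $1\le\omega\le n\delta$ because $\omega\le n$. By \eqref{eq:lowD} the total error is at most $C\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $r<1$, we have $\Delta_e\le\sqrt8$. Lemma~\ref{lem:edge}(i) gives $\sum_{e\ni i}\rho_e^2\le r/2\le1/2$. Thus Theorem~\ref{thm:lower} and Lemma~\ref{lem:inverse} apply with $\theta=1/2$. In particular, the lower bound on $\cZ(F)$ holds.

\textbf{Step 1: Restoring concavity.}
Let $L_0$ be the spectral part of $L$ with eigenvalues above $2\gamma$. Its rank $k$ is at most $\min\{nc,\tr L/(2\gamma)\}$. Put $q(m):=\frac12\langle m,L_0m\rangle$. By \eqref{eq:outlier} and Lemma~\ref{lem:edge}(ii),
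\[
|\cD_x(y)|\le(\alpha+\gamma)\|\xi\|^2+\langle y,L_0y\rangle\qquad\text{when }y_i=m_i\xi_i .
\]
Using Lemma~\ref{lem:edge}(ii) again, for all $m$ and $|s|\le1$ we get
\begin{equation}\label{eq:M}
M:=-\nabla^2(\Psi_s-q)=\cH+\widehat L\succeq\gamma\,\mathrm{Id},
\end{equation}
where $\widehat L:=\nabla^2q$ has rank at most $k$.

\textbf{Step 2: The maximum principle.}
Fix $|s|\le1$. Put $h(x):=sN(x)-q(x)$ and $V:=S_h-(\Psi_s-q)$. The function $V$ is continuous and vanishes at colorings. For $\delta\in(0,1]$, let $m^\circ$ maximize $V-\delta H$ over $\cP^n$, and let $D:=D(m^\circ)$.

Suppose $D\ge1$. The second-order condition on the open face of $m^\circ$ is $\Sigma^{-1}\succeq M+\delta\,\mathrm{Id}$. Put $\bar z:=D^{-1}\tr M^{-1}$. By \eqref{eq:M} and the concavity of $z\mapsto z/(1+\delta z)$,
\begin{equation}\label{eq:jensen}
D=\tr\Sigma\le\tr(M+\delta\,\mathrm{Id})^{-1}\le D\,\frac{\bar z}{1+\delta\bar z}.
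\end{equation}
For $\delta=1$ this is impossible. Hence $V-H$ is maximized at a coloring, and
\begin{equation}\label{eq:crude}
V(m)\le H(m)\le D(m)\qquad\text{for all }m .
\end{equation}

Now take $\delta:=2C_0\gamma^{-1}2^{-g/4}+(k/n)^{1/3}$, and suppose first that $\delta<1$. If $D\ge1$, then \eqref{eq:jensen} gives $\tr M^{-1}\ge(1+\delta)D$. To bound this trace from above, take $G,R$ from Lemma~\ref{lem:inverse}. Let $\Pi$ be the orthogonal projection onto $\ker(\widehat LG)$, which has codimension at most $k$. Then $MG\Pi=\Pi+R\Pi$, so $M^{-1}\Pi=G\Pi-M^{-1}R\Pi$. Therefore
\begin{align*}
\tr M^{-1}&\le k/\gamma+\tr(G\Pi)-\tr(M^{-1}R\Pi)\\
&\le k/\gamma+D+C_0\sqrt{kD}+C_0\gamma^{-1}2^{-g/4}D .
\end{align*}
Combining the two bounds gives $\delta D/2\le k/\gamma+C_0\sqrt{kD}$. Hence $D\le Ck\delta^{-2}\le C\delta n$, which also holds when $D=0$. By \eqref{eq:crude} we have $V-\delta H\le C\delta n$ at $m^\circ$, and thus everywhere. Since $H\le n\log c$, we obtain $V\le C_1\delta n$ on $\cP^n$. If $\delta\ge1$, this bound follows directly from \eqref{eq:crude}.

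For any law $\nu$ on $[c]^n$ with one-site marginals $m$, we have $\E_\nu q-q(m)=\frac12\tr(L_0\Cov_\nu)$. The bound on $V$ therefore says that, for all $|s|\le1$,
\begin{equation}\label{eq:key}
s\,\E_\nu N+H(\nu)\le\Psi_s(m)+\tfrac12\tr(L_0\Cov_\nu)+C_1\delta n .
\end{equation}

\textbf{Step 3: Conditioning on the outliers.}
Let $\mathbf Y$ have the Gibbs law $\nu$ of $F$. Let $\zeta$ be an independent standard Gaussian vector in the range of $L_0$, and set
\[
Z:=\big(L_0^{1/2}\mathbf Y+\zeta,\ \lfloor N(\mathbf Y)\rfloor\big).
\]
Write $\nu^Z$ for the conditional law of $\mathbf Y$, and $t^Z:=\E_{\nu^Z}N$. The first component of $Z$ estimates $L_0^{1/2}\mathbf Y$ with mean square error $k$, so
\begin{equation}\label{eq:cov}
\E\tr(L_0\Cov_{\nu^Z})\le k .
\end{equation}
Let $(\lambda_j,u_j)_{j\le k}$ be the nonzero eigenvalues of $L_0$ with orthonormal eigenvectors. The variances $\sigma_j^2:=\Var\langle\mathbf Y,u_j\rangle$ sum to at most $n$. Also $\lfloor N\rfloor$ takes at most $n\omega+2$ values. The Gaussian channel capacity bound and the inequality $\log(1+z)\le\sqrt z$ give
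\begin{equation}\label{eq:info}
\MI(\mathbf Y;Z)\le\frac12\sum_{j}\log(1+\lambda_j\sigma_j^2)+\log(n\omega+2)\le\frac12\sqrt{n\tr L}+\log(n\omega+2).
\end{equation}
In any case $\MI(\mathbf Y;Z)\le n\log c$.

Apply \eqref{eq:key} to $\nu^Z$, minimize over $s$, and use \eqref{eq:minimax}. This gives
\[
H(\nu^Z)+w(m^Z)\le\max_{\tau\sim m^Z}\{-|N(\tau)-t^Z|-I(\tau)\}+\tfrac12\tr(L_0\Cov_{\nu^Z})+C_1\delta n .
\]
Under $\nu^Z$ we have $|N-t^Z|\le1$. So for every $\tau$,
\[
\E_{\nu^Z}F(N)\le F(t^Z)+1\le F(N(\tau))+|N(\tau)-t^Z|+1 .
\]
We have $H(\nu)=\E H(\nu^Z)+\MI(\mathbf Y;Z)$, and $w$ is linear. Hence, using \eqref{eq:cov},
\begin{align*}
\cZ(F)&=\E\big[\E_{\nu^Z}F(N)+H(\nu^Z)+w(m^Z)\big]+\MI(\mathbf Y;Z)\\
&\le\E\,\cB(F;m^Z)+1+k/2+C_1\delta n+\MI(\mathbf Y;Z).
\end{align*}
By the bounds on $k$ and on $\MI(\mathbf Y;Z)$, each error term is at most $Cn\big(2^{-g/4}+((\omega+\tr L)/n)^{1/3}\big)$. Part (i) follows because $\cB(F;m^Z)\le\cB(F)$. Part (ii) follows from the last display and the lower bound on $\cZ(F)$.
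\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Testing $\phi_e$ on differences of coordinate vectors gives $\Delta_e\le4b_e$. Hence $r\le1/4$ by \eqref{eq:r}.

We have $\cD_x(y)=\langle y,Ay\rangle$ for a symmetric operator $A$ on $\mathbb V$. Its block at an edge $e=\{i,j\}$ has norm $2b_e$, and all other blocks vanish. Let $B$ be the $n\times n$ matrix with entries $b_e$ on edges and zero elsewhere. Expanding over closed walks gives $\tr(A/2)^{2p}\le c\tr B^{2p}$.

Take $p:=\lfloor(g-1)/2\rfloor$. A closed walk of length $2p$ from $i$ uses only edges with an endpoint within distance $p-1$ of $i$, and these edges form a tree. On this tree write $B=T+T^\top$, where $T$ sends each vertex to its children. The columns of $T$ have disjoint supports and squared norms at most $1/8$. So $B$ has norm at most $2/\sqrt8$ on the tree, and $(B^{2p})_{ii}\le2^{-p}$.

Let $\alpha:=0.74$, and let $L$ be the spectral part of $|A|$ with eigenvalues above $2\alpha$, extended by zero on $\mathbb V^\perp$. Then \eqref{eq:outlier} holds, $\alpha+r\le0.99$, and
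\[
\tr L\le2\alpha\tr\Big(\frac A{2\alpha}\Big)^{2p}\le2cn\,(2\alpha^2)^{-p}.
\]
Since $\log(2\alpha^2)>0.09$ and $p\ge g/2-1$, we get $(\tr L/n)^{1/3}\le Ce^{-g/70}$. Theorem~\ref{thm:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $(d-1)\tanh^2\beta<1$, apply Theorem~\ref{thm:lower}. In the case of equality, first multiply all couplings by $1-\delta$. This changes $\cZ(F)$ and $\cB(F)$ by at most $\delta\beta nd/2$, and we let $\delta\downarrow0$.

Now suppose $(d-1)\tanh^2\beta>1$. Take uniform $\mu_i$ and $J_{ij}=-\beta$ on a random $d$-regular graph. Uniform vertex laws give $\cB(F)\ge\frac{nd}2\log\cosh\beta$. In this normalization, \cite[Theorem 1.1(ii)]{CLMS} states that
\[
\lim_{n\to\infty}\frac1n\,\E\,\cZ(F)<\frac d2\log\cosh\beta .
\]
By Azuma's inequality, $\cZ(F)/n$ converges to this limit in probability. For each fixed $g$, the girth is at least $g$ with probability bounded away from zero \cite{Bol}. A diagonal argument gives graphs of diverging girth with $\cZ(F)\le\cB(F)-\delta n$ for a fixed $\delta>0$.
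\end{proof}

\subsection{Proofs for Sections~\ref{sec:tails}--\ref{sec:expander}}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Call $t$ \emph{tame} if $J^+(t)\le K$ and $J^+(t)-J^+(u)\le\frac\Lambda2(t-u)$ for all $u<t$. For tame $t$ and $\lambda\in\{\Lambda/2,\Lambda\}$, the hypothesis gives
\[
\lim_n\frac1n\log\E\,e^{-n\lambda(t-U_n)_+}=\sup_u\{-\lambda(t-u)_+-J(u)\}=-J^+(t).
\]
Hence $\limsup_n\frac1n\log\P(U_n\ge t)\le-J^+(t)$. Also, for $\delta>0$,
\[
\E\,e^{-n\Lambda(t-U_n)_+}\le\P(U_n\ge t-\delta)+e^{-n\Lambda\delta/2}\,\E\,e^{-n\Lambda(t-U_n)_+/2},
\]
so $\liminf_n\frac1n\log\P(U_n\ge t-\delta)\ge-J^+(t)$. The claimed limit therefore holds at each tame point that is a continuity point of $J^+$ and a strictly decreasing limit of tame points. This excludes only countably many tame points.

The Stieltjes measure of $\min\{J^+,K\}$ has total mass at most $K$. Every non-tame $t$ with $J^+(t)\le K$ lies in an open interval whose mass exceeds $\Lambda/2$ times its length. Any compact subset of the union of these intervals is covered by finitely many of them, with no point covered more than twice. So the union has Lebesgue measure at most $4K/\Lambda$.
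\end{proof}

We make two observations before proving the corollaries.

First, for fixed $g$, a locally tree-like sequence has girth at least $g$ after $o(n)$ edges are deleted. The deletion changes $N$ by $o(n)$ uniformly, and hence changes $\cZ(F)$ by $o(n)$. It also changes $\cB(F)$ by $o(n)$. Indeed, restricting a pseudo-marginal does not increase $I$, and extending it by product couplings does not change $I$.

Second, a $1$-Lipschitz $F$ satisfies $F(u)=\sup_t\{F(t)-|u-t|\}$. So \eqref{eq:minimax} gives
\begin{equation}\label{eq:Bform}
\cB(F)=\sup_{t,\,m}\ \min_{|s|\le1}\{F(t)-st+\Psi_s(m)+w(m)\},
\end{equation}
where $t$ may be restricted to any interval containing all values $N(\tau)$.

\begin{proof}[Proof of Corollary~\ref{cor:graphing}]
Take $\phi_e=\beta\phi$ with $\beta=(2d)^{-1/2}$. Then $\sum_{e\ni i}b_e^2\le1/8$, and $N=n\Lambda U_n$ with $\Lambda=\sqrt{d/8}$. If $F$ is $\Lambda$-Lipschitz, then $u\mapsto nF(u/(n\Lambda))$ is $1$-Lipschitz. Apply Theorem~\ref{thm:main} and the first observation, letting $n\to\infty$ and then $g\to\infty$. This gives
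\[
\frac1n\log\E\,e^{nF(U_n)}=\sup_u\{F(u)-J_{\cG_n}(u)\}+o(1).
\]
For $p,p'\in\cP$ put
\[
\psi_s(p,p'):=-\KL(p\,\|\,\mu)+\frac d2\big(S_{s\beta\phi}(p,p')-H(p)-H(p')\big).
\]
By Lemma~\ref{lem:gibbs} this is continuous on the compact set $[-1,1]\times\cP^2$.

The derivation of \eqref{eq:Bform} applies to any $d$-regular graphing $\cG'$. Indeed, the minimax theorem needs compactness and continuity only in $s$ \cite{Fan}, and the optimal coupling is unique and hence measurable. Thus
\[
\sup_u\{F(u)-J_{\cG'}(u)\}=\sup_f\ \max_{t\in[\min\phi,\max\phi]}\ \min_{|s|\le1}\big\{F(t)-s\Lambda t+\E\,\psi_s(f(x),f(y))\big\},
\]
where $f$ ranges over measurable maps into $\cP$. By uniform continuity, we may restrict the values of $f$ to a fixed finite subset of $\cP$, with an arbitrarily small error that is uniform in $\cG'$. The expression being maximized is then a continuous function of the law of $(f(x),f(y))$. Local-global convergence shows that the supremum for $\cG_n$ converges to the supremum for $\cG$.
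\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
Take $\phi_e=(\Lambda v/d)\phi$, so that $N=n\Lambda U_n$. Then $\Delta_e\le4\Lambda v/d$, and hence $r\le2v^5\Lambda^2\eta$.

For $u=(u_3,\ldots,u_v)$ with $u_l\in[0,1]^n$, define
\[
A(u)_{ij}:=n^{1-v}\sum_{i_3,\ldots,i_v}Q_n(i,j,i_3,\ldots,i_v)\prod_{l\ge3}u_l(i_l),\qquad B(u):=A(u)-\frac{\bar u}n\mathbf 1\mathbf 1^\top,
\]
where $\bar u\in[0,1]$ is the product of the averages of the $u_l$. We claim that $\|B(u)\|_{\rm op}\le C_v\eta^{1/3}$.

Let $y,z\in\R^n$ be unit vectors and $T:=\eta^{-1/3}$. Write $y=y'+y''$, where $y'$ keeps the entries of size at most $T/\sqrt n$, and split $z$ in the same way. Then $\|y''\|_1\le\sqrt n/T$. By \cite[Lemmas 2.1 and 3.2]{MBDM}, the integral of a symmetric $W$ against a product of $[0,1]$-valued functions of one variable is at most $C_v\|W\|_{\square^*}$ in absolute value. Hence $|\langle y',B(u)z'\rangle|\le C_vT^2\eta$. Entrywise $|B(u)|\le P_n+n^{-1}\mathbf 1\mathbf 1^\top$, so
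\[
|\langle y'',B(u)z\rangle|\le\eta+\frac2n\|y''\|_1\|z\|_1\le\eta+\frac2T .
\]
The same bound holds for $\langle y',B(u)z''\rangle$, and the claim follows.

Let $\Pi$ be the orthogonal projection of $\R^{n\times c}$ onto the arrays that do not depend on $i$. For a coloring $x$, let $u^a$ be the indicator of color $a$. Then
\[
\cD_x(y)=\Lambda v(v-1)\sum_{a_1,\ldots,a_v}\phi(a_1,\ldots,a_v)\big\langle y(a_1),A(u^{a_3},\ldots,u^{a_v})\,y(a_2)\big\rangle .
\]
With $\Gamma:=\Lambda v^2c^{v-1}$, the claim gives
\begin{equation}\label{eq:exp}
|\cD_x(y)|\le\Gamma C_v\eta^{1/3}\|y\|_2^2+\Gamma\|\Pi y\|_2^2 .
\end{equation}
For small $\eta$, this is \eqref{eq:outlier} with $L=\Gamma\Pi$ and $\alpha+r\le1/2$. After $o(n)$ edges are deleted, \eqref{eq:outlier} still holds if we add to $L$ a bounded multiple of the projection onto the vertices of those edges. So $\tr L=o(n)$. Theorem~\ref{thm:upper} and the first observation give $\cZ(F)=\cB(F)+o(n)$, uniformly over $1$-Lipschitz $F$.

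It remains to evaluate \eqref{eq:Bform} on $\cG_n$. Given $m\in\cP^n$, let $\bar m:=\Pi m$. The segment from $\bar m$ to $m$ lies in the open face of $\bar m$, except possibly for the endpoint $m$. Its direction $y$ satisfies $\Pi y=0$. By \eqref{eq:exp} and Lemma~\ref{lem:edge}(ii), $\Psi_s$ is concave along it.

Since $\cG_n$ is regular and $\phi$ is symmetric, the gradient of $\Psi_s$ at $\bar m$ is the same at every vertex. So the derivative in the direction $y$ vanishes at $\bar m$, and $\Psi_s(m)\le\Psi_s(\bar m)$ for all $|s|\le1$. Also $w(m)=w(\bar m)$. Hence constant vertex laws $m_i=p$ suffice in \eqref{eq:Bform}, and therefore in the definition of $\cB(F)$. For these, replacing every $\tau_e$ by the average $\pi$ of the edge laws preserves $N(\tau)$ and does not increase $I(\tau)$. This gives the rate $J_d$.
\end{proof}

\subsection{Proofs for the Auxiliary Results}\label{sec:aux}

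\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
Suppose $\nu$ has marginals $m$. Pass each coordinate through a channel that realizes an optimal coupling of $m_i$ and $m_i'$. The result has marginals $m'$, and its total variation distance from $\nu$ is at most $\sum_i\|m_i-m_i'\|_{\rm TV}$. Since entropy is uniformly continuous, $S_h$ is continuous in $m$. It is also $1$-Lipschitz in $h$ for the supremum norm. The identity $S_h(x)=h(x)$ is immediate.

Fix an open face, with supports $C_i$. The laws $\nu_a\propto\exp(h+\sum_ia_i(x_i))$ on $\prod_iC_i$ form a finite exponential family, which is minimal when each $a_i$ is taken modulo constants. By the duality theory of such families \cite[Chapter 3]{WJ}, the map from $a$ to the marginals of $\nu_a$ is a diffeomorphism onto the open face. Moreover, $\nu_a$ is the unique maximizer, and $\nabla S_h=-a$. Joint smoothness in $(h,m)$ follows from the implicit function theorem.

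A perturbation $\dot a\in\mathbb L_m$ changes the marginals by $\dot m_i=m_i(\Sigma\dot a)_i$. So the direction $\xi$ corresponds to $\dot a=\Sigma^{-1}\xi$, and the second derivative in this direction is $-\langle\xi,\Sigma^{-1}\xi\rangle$. Finally, $\langle\xi,\Sigma\xi\rangle=\E_\nu(\sum_i\xi_i)^2$ is positive for $\xi\ne0$, because $\nu$ has full support on a product set. The diagonal blocks are identities by definition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $\tau_e$ be the maximizer for $S_{s\phi_e}(m_e)$, which is a tilt of $e$. Let $\E_0$ denote expectation under $\bigotimes_im_i$, and let $\kappa$ be the density of $\tau_e$ with respect to $\bigotimes_{i\in e}m_i$.

(i) Fix $i\in e$ and two colors $a,a'$ in the support of $m_i$. The functions $\kappa|_{x_i=a}$ and $\kappa|_{x_i=a'}$ are probability densities in the other coordinates. Their log-ratio has oscillation at most $\Delta_e$, and it takes both a nonnegative and a nonpositive value. So it is at most $\Delta_e$ in absolute value. Thus changing any one color changes $\log\kappa$ by at most $\Delta_e$. Consequently
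\begin{equation}\label{eq:osc}
\osc\big(\log\kappa|_{x_i=a}\big)\le(v-1)\Delta_e,\qquad\E_0[\kappa\mid x_i]=1 .
\end{equation}
It follows that $\kappa\ge e^{-(v-1)\Delta_e}$, and so
\[
\langle\xi,\Sigma_e\xi\rangle=\E_0\Big[\kappa\Big(\sum_{i\in e}\xi_i\Big)^2\Big]\ge e^{-(v-1)\Delta_e}\sum_{i\in e}\|\xi_i\|^2 .
\]

Next, the log-odds of any event in the other coordinates, given $x_i=a$ and given $x_i=a'$, differ by at most $\Delta_e$. Hence the two probabilities differ by at most $\tanh(\Delta_e/4)$. So for $i\ne j$, the conditional expectation operator $P:L_0^2(m_i)\to L_0^2(m_j)$ contracts oscillations by this factor, and so does its adjoint. The eigenvalues of $P^\top P$ are therefore at most $\tanh^2(\Delta_e/4)$. This argument applies to every tilt, and summing over $j$ gives the bound on $\rho_e$.

(ii) The positive and negative parts of $y_i$ have equal mass. So $\|y_i\|_2^2\le\frac12\|y_i\|_1^2\le\frac12\|\xi_i\|^2$.

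Since $\Sigma_e^{-1}-\mathrm{Id}_e\succeq\mathrm{Id}_e-\Sigma_e$, formula \eqref{eq:hess} gives
\[
\langle\xi,\cH\xi\rangle\ge\|\xi\|^2-\sum_{e}\sum_{\substack{i,j\in e\\ i\ne j}}\E_0[\kappa\,\xi_i\xi_j].
\]
Write $\kappa=1+\log\kappa+\varrho$, where $\varrho\ge0$. Functions of a single color are orthogonal to $\xi_i\xi_j$ under $\E_0$. Hence
\[
\E_0[\kappa\,\xi_i\xi_j]=s\,\E_0[\phi_e\,\xi_i\xi_j]+\E_0[\varrho\,\xi_i\xi_j].
\]
The first terms sum to $s\,\E_0\cD_x(y)$. For the second terms, Hoeffding's lemma and \eqref{eq:osc} give
\[
\E_0[\varrho\mid x_i]=-\E_0[\log\kappa\mid x_i]\le(v-1)^2\Delta_e^2/8 .
\]
Using $|\xi_i\xi_j|\le\frac12(\xi_i^2+\xi_j^2)$, we see that the second terms sum to at most $r\|\xi\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Let $\ell:=\lfloor(g-3)/2\rfloor\ge1$, and fix a vertex $i$. Since $g>2\ell+2$, the edges that meet the ball of radius $\ell$ around $i$ form a hypertree rooted at $i$. Each such edge has one parent, namely its vertex closest to $i$, and $v-1$ children. Call the edge \emph{inner} if its parent has depth less than $\ell$, and \emph{outer} otherwise.

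Given $u\in L_0^2(m_i)$, define $\xi=Gu$ as follows. Put $\xi_i:=u$. For an inner edge $e$ with parent $p$ and child $j$, put
\[
\xi_j:=\E_{\tau_e}[\xi_p(x_p)\mid x_j],
\]
where $\tau_e$ is the maximizer for $S_{s\phi_e}(m_e)$. Put $\xi_j:=0$ at all other vertices. Doing this for each $i$ defines a linear operator $G$ on $\mathbb L_m$. Its diagonal blocks are identities, so $\tr G=D$.

Let $W_t$ be the sum of $\|\xi_j\|^2$ over the vertices of depth $t$. Each $\rho_e^2$ is at most $v-1$, so \eqref{eq:KS} gives $\sum_{e\ni i}\rho_e^2\le v$. Applying \eqref{eq:KS} at the later levels, we get
\[
W_t\le v\,\theta^{t-1}\|u\|^2\quad(1\le t\le\ell),\qquad\|Gu\|^2\le\Big(1+\frac v{1-\theta}\Big)\|u\|^2 .
\]

We now compute $\cH\xi$ from \eqref{eq:hess}. On an inner edge with parent $p$ we have $\xi|_e=\Sigma_e\xi_p$. Hence $(\Sigma_e^{-1}-\mathrm{Id}_e)\xi|_e=\xi_p-\xi|_e$, which cancels the components of $\xi$ at the children of $e$. Every vertex of depth $1,\ldots,\ell$ is a child of exactly one inner edge. Therefore $\cH Gu=u+Ru$, where
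\[
Ru:=\sum_{e\text{ outer}}(\Sigma_e^{-1}-\mathrm{Id}_e)\,\xi_{p(e)}
\]
and $p(e)$ is the parent of $e$.

Put $K_e:=\Sigma_e-\mathrm{Id}_e$ and $\lambda:=e^{(v-1)\Delta}$. The operator $K_e$ has zero diagonal blocks, and $\|K_e\xi_p\|\le\rho_e\|\xi_p\|$ for every $\xi_p\in L_0^2(m_p)$. Moreover,
\[
\Sigma_e^{-1}-\mathrm{Id}_e=-\Sigma_e^{-1}K_e=-K_e+K_e\Sigma_e^{-1}K_e .
\]
By Lemma~\ref{lem:edge}(i) and the first expression, the summand for $e$ has norm at most $\lambda\rho_e\|\xi_{p(e)}\|$. By the second expression, its component at $p(e)$ has norm at most $\lambda\rho_e^2\|\xi_{p(e)}\|$. Distinct outer edges have disjoint sets of children. So \eqref{eq:KS} gives
\[
\|Ru\|^2\le\lambda^2(\theta+\theta^2)W_\ell\le2v\lambda^2\theta^{\ell}\|u\|^2 .
\]
Sum the bounds on $\|Gu\|^2$ and $\|Ru\|^2$ over orthonormal bases of the spaces $L_0^2(m_i)$. Since $\ell\ge g/2-2$, the lemma follows.
\end{proof}

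\end{document}
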